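# A single-ion CNOT gate in logarithmic time, with a matching speed limit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how quickly a controlled-NOT (CNOT) gate can act on the internal and motional qubits of one trapped ion whose trap frequency can be modulated. In a fixed trap, every such gate takes a time of order at least $1/(\eta\Omega_0)$, where $\eta$ is the Lamb-Dicke parameter and $\Omega_0$ the peak Rabi frequency. With bounded modulation, the minimum time at any fixed process infidelity up to $1/5$ is $(4/\mu)\ln(1/\eta)+O(1)$, where $\mu$ is the fastest rate at which the trap can stretch the wave packet. Two square carrier pulses attain this time, and no pulse sequence improves the coefficient 4. Both bounds hold for the full ion-laser Hamiltonian, with no Lamb-Dicke expansion and no neglect of off-resonant transitions. The results are analytical and concern small $\eta$.

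## I. Introduction

The CNOT gate between an ion's internal state and its motion is the elementary step of the Cirac-Zoller processor [2,3]. Wang *et al.* [1] realized it in a cryogenic surface-electrode trap with $\eta=0.06$, reaching a mean fidelity of 91% in 230 μs. Their two largest errors were off-resonant excitation (10%) and laser frequency noise (5%). The first calls for a weaker drive and the second for a shorter gate. The two conflict because the sideband coupling is smaller than the carrier coupling by the factor $\eta$.

Work in fixed traps keeps this factor. In units of $1/(\eta\Omega_0)$, the sequence of Ref. [4], used in Ref. [1], lasts $(2+\sqrt2)\pi$. The Childs-Chuang sequence [5] lasts $(1+\sqrt2)\pi$, and a gate with an auxiliary level lasts $2\pi$ [2,3]. Pulse shaping [6] and recent optimized sideband sequences [7,8] improve accuracy and scope at the same scaling. Carrier-only gates [9] need a large $\eta$.

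Squeezing the motion can strengthen the coupling. It has been used to accelerate two-ion gates [10,11]. Hamiltonian amplification [12,14] alternates between squeezed quadratures and has sped up a single-ion sideband by a factor of 1.56 [13]. It relies on a Trotter limit, so the number of alternations grows as the error target falls.

The closest earlier result is that of Bartkowiak, Wu and Miranowicz [15]. They showed that two weak, ideal cross-Kerr interactions and three squeezers give a conditional phase approaching $\pi$. Our two-pulse gate uses the same algebraic mechanism. Their identity does not say whether a laser provides the required interaction on a wave packet stretched toward the optical wavelength. Nor does it say whether a faster scheme exists.

Here we answer both questions and obtain the minimum gate time up to an additive constant. To our knowledge, neither the speed limit nor a rigorous logarithmic-time gate for the full Hamiltonian has been given before. We report no experiment or simulation. Our error bounds give no guarantee at the $\eta=0.06$ of Ref. [1], so we do not claim a higher fidelity for that apparatus.

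Section II defines the model and states the theorem. Section III analyzes one carrier pulse to all orders in the off-resonant couplings. Section IV proves the speed limit. Section V constructs the gate and discusses its performance and error sources.

## II. Setup

### A. Ion, laser and gate

Set $\hbar=1$, $x=(a+a^\dagger)/\sqrt2$, $[x,p]=i$, $n=a^\dagger a$ and $\kappa=\sqrt2\,\eta$. A two-level ion with one motional mode, driven by one travelling wave, has the Hamiltonian

$$
H=\frac\nu2\left[p^2+w(t)x^2\right]+\frac{\Omega(t)}2\left[\sigma_x\cos(\kappa x+\phi(t))+\sigma_y\sin(\kappa x+\phi(t))\right]. \tag{1}
$$

The rotating-wave approximation has been made only at the optical frequency. The controls are piecewise continuous, with $0\le\Omega(t)\le\Omega_0$. The phase $\phi(t)$ is arbitrary, so detuned and multitone drives are included. The trap curvature $w(t)$ ranges over a bounded interval of positive length that contains the resting value $w=1$.

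The target is $C=\sigma_x^{\,n}$. On the motional states $|0\rangle,|1\rangle$ this is the CNOT gate with the motion as control, as in Ref. [4]. Let $|\Psi\rangle$ be the maximally entangled state of the four-dimensional computational space and a reference system. The process fidelity of a propagator $U$, with leakage counted as error, is

$$
F=|\langle\Psi|C^\dagger U|\Psi\rangle|^2 .
$$

If $\|(U-e^{i\vartheta}C)\Psi\|\le\delta$ for some $\vartheta$, then $F\ge1-\delta^2$. Let $T_*(\eta,\epsilon)$ be the infimum of the durations for which $F\ge1-\epsilon$ is possible.

A quadrature $c_1x+c_2p$ has *length* $(c_1^2+c_2^2)^{1/2}$. For a quadrature $q$ of unit length, the moments of $|0\rangle$ and $|1\rangle$ give

$$
\|q\Psi\|=1,\qquad \|q^2\Psi\|=\tfrac32,\qquad \|q^4\Psi\|=\sqrt{525/16}<5.73 . \tag{2}
$$

### B. Trap modulation

With the laser off, the trap applies a spin-independent Gaussian unitary $\hat S$. It acts on $z=(x,p)^T$ as $\hat S^\dagger z\hat S=Sz$, with $S\in SL_2(\mathbb R)$, and $S$ fixes $\hat S$ up to a phase. Note that $\|S^{-1}\|=\|S\|$.

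Let $M(t)$ be the supremum of $\|S\|$ over all trap controls of duration $t$. This function is nondecreasing and submultiplicative. By Fekete's lemma the stretching rate

$$
\mu=\lim_{t\to\infty}\frac{\ln M(t)}t=\inf_{t>0}\frac{\ln M(t)}t
$$

exists.

The rate is positive, as frequency jumps show [16]. A quarter period at $w=\rho^2\ne1$ followed by a quarter period at $w=1$ gives $S=-\mathrm{diag}(\rho,1/\rho)$. Hence

$$
\mu\ge\frac{2\nu\,|\ln\rho|}{\pi(1+1/\rho)} . \tag{3}
$$

**Lemma 1.** (a) $e^{\mu t}\le M(t)\le e^{\mu(t+\pi/\nu)}$. (b) Every $S\in SL_2(\mathbb R)$ can be produced in time at most $\mu^{-1}\ln\|S\|+4\pi/\nu$.

*Proof.* The first inequality in (a) follows from the infimum formula. For the second, let $S$ have duration $t$. Waiting less than $\pi/\nu$ at $w=1$ rotates the image of its most stretched direction back onto that direction, up to sign. Repeating this cycle $j$ times gives norm at least $\|S\|^j$. Thus $\ln\|S\|\le\mu(t+\pi/\nu)$.

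For (b), part (a) provides a control whose norm exceeds $\|S\|$ at time $\mu^{-1}\ln\|S\|+\pi/\nu$. Stop it when its norm equals $\|S\|$. By the singular value decomposition, the result differs from $S$ by a rotation before and a rotation after. These take less than $\pi/\nu$ and $2\pi/\nu$ of waiting. ∎

### C. Result

Define $\bar\Omega=\min(\Omega_0,\nu/10)$ and $c=2^{-1/2}\min\{1,\mu/(70\Omega_0)\}$.

**Theorem.** For $0<\epsilon\le1/5$ and $\eta\le\epsilon^{7/4}/64$,

$$
\frac4\mu\ln\frac c\eta-\frac{4\pi}\nu\;\le\;T_*(\eta,\epsilon)\;\le\;\frac4\mu\ln\frac1\eta+\frac{160}{\bar\Omega\,\epsilon^{3/2}}+\frac{16\pi}\nu . \tag{4}
$$

The lower bound holds for every $\eta$. If instead $w\equiv1$, then $T_*\ge0.26/(\eta\Omega_0)$.

The coefficient has a simple origin. The laser resolves a quadrature only after it has been stretched by about $1/\eta$, which takes time $t_0=\mu^{-1}\ln(1/\eta)$. A CNOT gate needs two noncommuting quadratures. Stretching the first costs $t_0$, exchanging it for the second costs $2t_0$, and restoring the wave packet costs $t_0$.

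## III. A carrier pulse on a stretched wave packet

This section shows that a resonant pulse acts on a stretched wave packet as a spin-dependent lens. Section III A removes the compressed quadrature. Section III B treats the remaining two-level problem, and Sec. III C combines the two estimates.

### A. Recoil

**Lemma 2.** Let $[q,r]=i$. Let $U$ be generated by the laser term of Eq. (1) with $\kappa x$ replaced by $\alpha(t)q+\beta(t)r$. Let $V$ be generated in the same way with $\beta=0$. For a unit vector $\chi$,

$$
\|(U-V)\chi\|\le\int\frac{\Omega|\beta|}2\left[\|r\chi\|+\frac{|\alpha|}2+\int^{t}\frac{\Omega|\alpha|}2\,dt'\right]dt , \tag{5}
$$

where both integrals begin at the start of the evolution.

*Proof.* The Baker-Campbell-Hausdorff formula gives

$$
e^{\pm i(\alpha q+\beta r)}-e^{\pm i\alpha q}=e^{\pm i\alpha q}\left(e^{i(\pm\beta r+\alpha\beta/2)}-1\right).
$$

The two signs act on orthogonal spin components and have orthogonal images. The difference of the two Hamiltonians, applied to a unit vector $\psi$, therefore has norm at most $(\Omega|\beta|/2)(\|r\psi\|+|\alpha|/2)$.

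The propagator $V(t)$ is a $2\times2$ unitary function of $q$, with $\|\partial_qV(t)\|\le\int^t\Omega|\alpha|/2\,dt'$. Since $r=-i\partial_q$, this integral bounds $\|rV(t)\chi\|-\|r\chi\|$. Duhamel's formula with $\psi=V(t)\chi$ gives Eq. (5). ∎

### B. Off-resonant couplings to all orders

We remove the off-resonant terms by an infinite sequence of frame changes, in the spirit of Berry's adiabatic iteration [17].

**Lemma 3.** Let $\Omega$ be constant, with $s=\Omega/\nu\le1/10$. Let $\tau$ be a multiple of $2\pi/\nu$ and set $A=\Omega\tau$. For real $y$, let $V(y)$ be the propagator over $[0,\tau]$ of

$$
h_0=\frac\Omega2\left[\sigma_x\cos\theta_0+\sigma_y\sin\theta_0\right],\qquad\theta_0=y\cos\nu t .
$$

Then $\|V(y)-e^{-i\Phi\sigma_x/2}\|\le|y|/99$, where

$$
\Phi=A\left[1-\frac{y^2}{4(1-s^2)}+R\right],\qquad0\le R\le\frac{y^4}{50}. \tag{6}
$$

*Proof.* Set $P_0=1$ and $\Gamma_0=\sigma_y$, and define

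$$
\dot\theta_{j+1}=\Omega P_j\sin\theta_j,\qquad P_{j+1}=P_j\cos\theta_j,\qquad\Gamma_{j+1}=i\Gamma_j\sigma_x .
$$

Each $\Gamma_j$ is one of $\pm\sigma_y,\pm\sigma_z$. The substitution $\psi_j=e^{-i\theta_{j+1}\Gamma_j/2}\psi_{j+1}$ transforms

$$
h_j=\frac\Omega2P_j\left[\sigma_x\cos\theta_j+\Gamma_j\sin\theta_j\right]
$$

exactly into $h_{j+1}$.

Fix the integration constants by $\theta_j(0)=0$ for odd $j$ and $\theta_j(\pi/2\nu)=0$ for even $j$. By induction, $\theta_j$ has the reflection symmetries of $\cos\nu t$ for even $j$, and those of $\sin\nu t$ for odd $j$. In particular, each $\theta_j$ is periodic.

Let $\ell_j$ solve the linearized recursion $\dot\ell_{j+1}=\Omega\ell_j$, with $\ell_0=\theta_0$ and the same constants. Then $|\ell_j|$ equals $s^j|y\cos\nu t|$ for even $j$ and $s^j|y\sin\nu t|$ for odd $j$. Each $\ell_j$ has a constant sign on $[0,\pi/2\nu]$. Induction on that interval, followed by reflection, gives $|\theta_j|\le|\ell_j|$.

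Put $\gamma=y^2/[2(1-s^2)]$. Then

$$
|P_j\sin\theta_j-\theta_j|\le|\theta_j|\Big(\sum_{i<j}\frac{\theta_i^2}2+\frac{\theta_j^2}6\Big)\le\gamma|\ell_j| ,
$$

and a second induction gives $|\theta_j-\ell_j|\le j\gamma|\ell_j|$.

The product of the frame changes thus converges uniformly to a periodic unitary $Q(t)$. Also, $h_j$ converges uniformly to $\Omega P_\infty\sigma_x/2$, where $P_\infty=\prod_j\cos\theta_j$. Hence

$$
V(y)=Q(0)\,e^{-i\Phi\sigma_x/2}\,Q(0)^\dagger,\qquad\Phi=A\,\overline{P_\infty},
$$

with the bar denoting a period average. Only the angles $\theta_2,\theta_4,\dots$ contribute to $Q(0)$. With $b=s^2/(1-s^2)\le1/99$, this gives $\|Q(0)-1\|\le b|y|/2$, which proves the first claim.

To estimate $\Phi$, write $P_\infty=\mathbb E\cos Y$, where $Y=\sum_j\pm\theta_j$ has independent random signs. Since $\sum_{j\ge1}\theta_j^2\le by^2$,

$$
0\le P_\infty-1+\frac12\sum_j\theta_j^2\le\frac{\mathbb EY^4}{24}\le\frac{\theta_0^4+6by^2\theta_0^2+3b^2y^4}{24}.
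$$

In addition, $0\le(\ell_j^2-\theta_j^2)/2\le j\gamma\ell_j^2$, and the period average of $\frac12\sum_j\ell_j^2$ is $y^2/[4(1-s^2)]$. Averaging and adding gives Eq. (6), with

$$
0\le R\le y^4\left[\frac1{64}+\frac{b+b^2}8+\frac{s^2}{4(1-s^2)^3}\right]\le\frac{y^4}{50}. \qquad ∎
$$

The factor $1/(1-s^2)$ in Eq. (6) is the ac Stark contribution of the sidebands. It only rescales the lens strength, and needs no compensating beam.

### C. The lens

Define $L_q(\lambda)=\exp(i\lambda\sigma_xq^2/2)$. Let $q,r$ be quadratures with $[q,r]=i$, and let the trap operation $\hat S$ map $(x,p)$ to $(Gq,\,r/G)$. Let $U_p$ be the propagator of Eq. (1) with $w=1$, $\phi=0$, and $\Omega,\tau$ as in Lemma 3. Put

$$
k=\kappa G,\qquad\lambda=\frac{Ak^2}{4(1-s^2)} . \tag{7}
$$

**Lemma 4.** Up to an overall sign of $U_p$, every unit vector $\chi$ satisfies

$$
\begin{aligned}
\big\|\big[\hat S^\dagger U_p\hat S-e^{-iA\sigma_x/2}L_q(\lambda)\big]\chi\big\|\le{}&\frac{\lambda k^2}{25}\|q^4\chi\|+\frac k{99}\|q\chi\|\\
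&+\kappa^2\left[\frac{A\|r\chi\|}{\pi k}+\frac A{4\pi}+\frac{A^2}{2\pi^2}\right].
\end{aligned} \tag{8}
$$

*Proof.* Free motion over whole periods is $\pm1$. In the interaction picture, $\kappa x$ becomes $kq\cos\nu t+(\kappa^2/k)\,r\sin\nu t$. Lemma 2 removes the second term at the cost shown in the second line of Eq. (8). Here we use $\overline{|\sin|}=2/\pi$ and $\overline{|\sin\cos|}=1/\pi$. By the symmetry $t\to\tau-t$, the nested integral of $|\sin\nu t|\,|\cos\nu t'|$ equals $\frac12(2\tau/\pi)^2$.

Lemma 3 with $y=kq$ gives the first line, because $AR/2\le Ak^4q^4/100\le\lambda k^2q^4/25$. ∎

Any area $A$ can be realized with $\Omega\le\bar\Omega$ in time at most $A/\bar\Omega+2\pi/\nu$. One rounds $\tau$ up to a whole period and lowers $\Omega$ to match.

## IV. Speed limit

We first bound the fidelity available from a single quadrature. We then show that every short sequence is close to a single-quadrature operation.

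### A. One quadrature is insufficient

**Lemma 5.** Let $\xi$ be a unit quadrature, $V(\xi)$ a spin unitary depending on $\xi$, and $B$ any motional unitary. The fidelity of $BV(\xi)$ is at most

$$
F_1=\frac12\left(1+\sqrt{\frac2{\pi e}}\right)<0.742 .
$$

If $V$ does not depend on $\xi$, the fidelity is at most $1/2$.

*Proof.* By the Cauchy-Schwarz inequality, $F$ is at most the probability of the correct final spin state, averaged over the four basis inputs. This probability does not depend on $B$.

Fix an input spin state, and let $f(\xi)$ be the probability that $V(\xi)$ leaves it unflipped. The Fock states $|0\rangle$ and $|1\rangle$ have densities $\varrho_0=e^{-\xi^2}/\sqrt\pi$ and $\varrho_1=2\xi^2\varrho_0$. Their success probabilities sum to

$$
\int\left[\varrho_0f+\varrho_1(1-f)\right]d\xi\le1+\int_{|\xi|<1/\sqrt2}(\varrho_0-\varrho_1)\,d\xi=1+\sqrt{\frac2{\pi e}} .
$$

For constant $f$ the sum is 1. ∎

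### B. Arbitrary sequences

Consider any controls of duration $T$, and define

$$
I=\kappa\Omega_0\int_0^{T/4}M(t)\,dt,\qquad u=\kappa M(T/4).
$$

We claim that

$$
\sqrt F\le\sqrt{F_1}+2I+I^2+\frac{uI}4 . \tag{9}
$$

Let $\hat S(t)$ be the evolution under the trap alone. In the interaction picture, the laser couples to $X(t)=\hat S(t)^\dagger x\hat S(t)$. Write $U=\hat S(T)U_3U_2U_1$, with the cuts at $T/4$ and $3T/4$.

*First quarter.* Let $\bar U_1$ be the pure spin rotation obtained by setting $\kappa=0$. The quadrature $X(t)$ has length at most $M(t)$. Duhamel's formula and Eq. (2) give $\|(U_1-\bar U_1)\Psi\|\le I/2$.

*Last quarter.* Put $\Psi'=\hat S(T)^\dagger C\Psi$. The quadrature $\hat S(T)X(t)\hat S(T)^\dagger$ has length at most $M(T-t)$, and $C\Psi$ has the same motional moments as $\Psi$. Hence $\|(U_3^\dagger-\bar U_3^\dagger)\Psi'\|\le I/2$, where $\bar U_3$ is again a spin rotation.

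*Middle half.* Write $S(T/2)=R_1\,\mathrm{diag}(g,1/g)\,R_2$, with rotations $R_1,R_2$ and $g\ge1$. Let $(\xi,\zeta)^T=R_2z$, a canonical pair of unit quadratures. Propagating forward or backward from $T/2$ gives

$$
X(t)=g\,c_1(t)\,\xi+\frac{c_2(t)}g\,\zeta,\qquad c_1^2+c_2^2\le M(|t-T/2|)^2 .
$$

Apply Lemma 2 with $\alpha=\kappa gc_1$, $\beta=\kappa c_2/g$ and $\chi=\bar U_1\Psi$. Over this window,

$$
\int\frac{\Omega|\alpha|}2\,dt\le gI,\qquad\int\frac{\Omega|\beta|}2\,dt\le\frac Ig,\qquad\int\frac{\Omega|\alpha\beta|}4\,dt\le\frac{uI}4 .
$$

The possibly large factor $g$ cancels in the product of the first two bounds. So $U_2$ can be replaced by a function $V(\xi)$ at a cost of at most $I+I^2+uI/4$.

The resulting operator $\hat S(T)\bar U_3V(\xi)\bar U_1$ is covered by Lemma 5. Adding the three errors proves Eq. (9).

Now put $J=\kappa e^{\mu(T/4+\pi/\nu)}$. Lemma 1(a) gives $u\le J$ and $I\le J\Omega_0/\mu$. If $T$ is below the lower bound in Eq. (4), then $u<1$ and $I<1/70$. Equation (9) then gives

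$$
\sqrt F<0.8614+0.0324<\sqrt{0.8}.
$$

This proves the lower bound. It also shows that the threshold is sharp: at any fixed fraction of $4t_0$ smaller than one, $F\le F_1+o(1)$ as $\eta\to0$.

In a fixed trap, $X(t)$ always has unit length. The first-quarter argument then applies to the whole sequence and gives $\sqrt F\le1/\sqrt2+\kappa\Omega_0T/2$. Thus $F\ge0.8$ requires $T\ge0.26/(\eta\Omega_0)$.

These arguments are unchanged by auxiliary internal levels or by an arbitrarily strong $x$-independent internal Hamiltonian. They also cover several beams, provided that each has Lamb-Dicke parameter at most $\eta$ and their Rabi frequencies sum to at most $\Omega_0$.

## V. Single-ion CNOT gate

Section V A builds the gate from lenses. Section V B bounds its error and duration, which completes the proof of the theorem. Section V C discusses effects outside Eq. (1).

### A. Pulse sequences

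The standard three-shear factorization of the oscillator propagator [18] reads, for $|\theta|<\pi$,

$$
e^{i\theta(x^2+p^2)/2}=e^{i\tan(\theta/2)p^2/2}\,e^{i\sin\theta\,x^2/2}\,e^{i\tan(\theta/2)p^2/2}.
$$

Both sides have the same symplectic matrix, and continuity from $\theta=0$ fixes the sign. Take $\theta=\pi\sigma_x/2$, and conjugate by the dilation $D$ with $D^\dagger xD=\sqrt\Lambda\,x$. This gives

$$
L_p(1/\Lambda)\,L_x(\Lambda)\,L_p(1/\Lambda)=D^\dagger e^{i\pi\sigma_x(n+1/2)/2}D .
$$

Let $W$ be the value of the right side for $\sigma_x=+1$. It is a spin-independent Gaussian operation that maps $(x,p)$ to $(-p/\Lambda,\Lambda x)$. For $\sigma_x=-1$ the right side equals $-iW(-1)^n$, because parity commutes with $D$. Therefore, whenever $A\equiv\pi/2\pmod{2\pi}$,

$$
W^\dagger e^{-iA\sigma_x/2}\,L_p(1/\Lambda)\,L_x(\Lambda)\,L_p(1/\Lambda)=e^{-iA/2}\,C . \tag{10}
$$

From now on $A$ denotes the total laser area. The carrier rotations in Lemma 4 commute with all lenses, and together they supply the factor $e^{-iA\sigma_x/2}$.

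Each lens is produced by a pulse conjugated with a trap operation $\hat S_j$, as in Lemma 4. The trap applies $\hat S_1$ before the first pulse and $\hat S_{j+1}\hat S_j^\dagger$ between pulses. After the last pulse it applies $W^\dagger\hat S_j^\dagger$. We use two versions of this sequence.

* **Three pulses.** Take $\Lambda=1$ and $\lambda=1$. The pairs $(q,r)$ are $(p,-x)$, $(x,p)$, $(p,-x)$, and the areas are $A/4$, $A/2$, $A/4$.
* **Two pulses.** Take $\Lambda=(A/12)^{1/3}$ and omit the first lens, which is now weak. The pairs are $(x,p)$ and $(p/\Lambda,-\Lambda x)$, each with $\lambda=\Lambda$ and area $A/2$.

In both versions, Eq. (7) determines the stretch $G_j$ for each pulse.

### B. Gate performance

**Proposition.** Let $A\equiv\pi/2\pmod{2\pi}$, $A\ge100$ and $\eta A\le3$. The two sequences have $F\ge1-\delta^2$ and duration $T$, with

$$
\delta_3\le\frac{14.7}A+\frac{0.13}{\sqrt A}+0.061(\eta A)^2,\qquad T_3\le\frac6\mu\ln\frac1\eta+\frac A{\bar\Omega}+\frac{22\pi}\nu , \tag{11}
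$$

$$
\delta_2\le\frac{2.7}{A^{1/3}}+0.08(\eta A)^2,\qquad T_2\le\frac4\mu\ln\frac1\eta+\frac A{\bar\Omega}+\frac{16\pi}\nu . \tag{12}
$$

*Proof.* By telescoping, $\delta$ is at most the sum of the errors of the individual lenses, each evaluated on the ideal state that reaches it. In the Heisenberg picture, the ideal lenses act as

$$
(x,p)\to(x-\sigma_xp/\Lambda,\;p)\to(x-\sigma_xp/\Lambda,\;\sigma_x\Lambda x).
$$

All norms in Eq. (8) therefore follow from Eq. (2) and the lengths of these quadratures.

*Three pulses.* The lengths of $q$ are $1,\sqrt2,1$, and those of $r$ are $1,1,\sqrt2$. For a pulse of area $A_j$, Eq. (7) gives $3.96/A_j\le k_j^2\le4/A_j$.

The quartic terms of Eq. (8) sum to at most $\frac4{25}(5.73)(16/A)<14.7/A$. The terms linear in $q$ sum to at most $12/(99\sqrt A)$. The recoil terms sum to at most

$$
\eta^2\left[0.21A^{3/2}+\frac A{2\pi}+\frac{3A^2}{8\pi^2}\right]\le0.061(\eta A)^2 .
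$$

The hypotheses imply $1\le G_j\le1/\eta$. The four trap operations have norms at most $G_1$, $G_1G_2$, $G_2G_3$ and $G_3$. Lemma 1(b), together with the three pulse durations, gives $T_3$.

*Two pulses.* Here $\Lambda\ge2$ and $0.812/\Lambda\le k\le0.817/\Lambda$. Omitting the first lens costs at most $\|p^2\Psi\|/(2\Lambda)=0.75/\Lambda$.

Put $l=\sqrt{1+\Lambda^{-2}}\le\sqrt5/2$. The lengths of $q$ are $l,1$, and those of $r$ are $1,\Lambda l$. Since $k^2\le2/(3\Lambda^2)$, the quartic terms sum to at most

$$
\frac{2\,(5.73)(l^4+1)}{75\Lambda}\le\frac{0.392}\Lambda .
$$

The linear terms sum to at most $0.018/\Lambda$. These three contributions total at most $1.16/\Lambda<2.7A^{-1/3}$. Using $\Lambda^2\le A/24$, the recoil terms sum to at most

$$
\eta^2\left[0.64A\Lambda^2+\frac A{2\pi}+\frac{A^2}{2\pi^2}\right]\le0.08(\eta A)^2 .
$$

Both pulses use the same $G$, and the hypotheses give $\sqrt\Lambda\le G\le1/\eta$. The three trap operations are

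$$
\begin{pmatrix}G&0\\0&1/G\end{pmatrix},\qquad\begin{pmatrix}0&G^2/\Lambda\\-\Lambda/G^2&0\end{pmatrix},\qquad\begin{pmatrix}1/G&0\\0&G\end{pmatrix}.
$$

The product of their norms is $G^4/\Lambda\le\eta^{-4}$. Lemma 1(b) gives $T_2$. ∎

*Proof of the upper bound in Eq. (4).* Choose the least $A\equiv\pi/2\pmod{2\pi}$ with $A\ge158\epsilon^{-3/2}$. Then $A\le160\epsilon^{-3/2}$ and $\eta A\le2.5\epsilon^{1/4}$. Each term of $\delta_2$ is at most $\sqrt\epsilon/2$, so $F\ge1-\epsilon$. Equation (12) gives the stated time. ∎

Equation (10) holds on the whole Fock space, and Lemma 4 involves only finitely many moments. The same proof therefore gives the controlled-parity gate on $n\le N$ in time $4t_0+O(1)$, for any fixed $N$. Only the additive constant and the allowed range of $\eta$ depend on $N$.

The two-pulse sequence is asymptotically optimal, but the three-pulse sequence has better constants. Table I evaluates Eq. (11) with the trap and Rabi frequencies of Ref. [1], $\nu=2\pi\times1.32$ MHz and $\Omega_0=2\pi\times125$ kHz. We let the trap frequency range between $\nu/2$ and $\nu$, so that Eq. (3) gives $\mu>1.2\times10^6\ \mathrm{s}^{-1}$.

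**Table I.** Guarantees for the three-pulse gate under Eq. (1), compared with the duration of the sideband gate of Ref. [5] at the same $\eta$ and $\Omega_0$.

| $\eta$ | $A$ | $F$ at least | $T$ at most | Sideband gate |
|---|---|---|---|---|
| $10^{-2}$ | $34.5\pi$ | 0.951 | 170 μs | 966 μs |
| $10^{-3}$ | $160.5\pi$ | 0.997 | 685 μs | 9.66 ms |
| $10^{-4}$ | $160.5\pi$ | 0.998 | 697 μs | 96.6 ms |

### C. Error sources

Off-resonant excitation, the largest error in Ref. [1], is included in Eqs. (11) and (12), although all pulses are square. The dominant terms in Table I are instead the quartic aberration of the lens and the recoil. The recoil estimate ignores cancellations within a trap period, and it is the reason the bounds give nothing at $\eta=0.06$.

Technical noise is not included. A shorter gate reduces the exposure to laser frequency noise, but a stretched wave packet is more sensitive to heating. For white force noise with heating rate $\dot n$, the first-order loss of fidelity is $2\dot nE$, where $E=\int_0^T\mathrm{Var}\,x(t)\,dt$ is evaluated along the noiseless evolution of $\Psi$.

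This sensitivity is unavoidable in any fast gate. Replace $x$ in the laser term by its mean $\langle x\rangle(t)$. The resulting evolution is a product of spin and motional unitaries, so its fidelity is at most $1/2$ by Lemma 5. Duhamel's formula and the Cauchy-Schwarz inequality then give $\sqrt F\le1/\sqrt2+(\kappa\Omega_0/2)\sqrt{TE}$. Every sequence with $F\ge0.8$ therefore obeys

$$
TE\ge\frac{0.07}{(\eta\Omega_0)^2}. \tag{13}
$$

For the three-pulse gate, the ideal states give a heating error during the pulses of about $8\dot n/(\eta^2\bar\Omega)$. This is an estimate, not a bound. At $\eta=10^{-2}$, keeping it near 1% requires $\dot n\approx0.1$ quanta/s, well below the 4–6 quanta/s typical in Ref. [1]. Stretching also amplifies trap-frequency errors. The gate is thus suited to weakly coupled systems whose motion is much more coherent than their internal qubit.

## VI. Conclusion

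Bounded trap modulation reduces the minimum duration of the single-ion CNOT gate from order $1/(\eta\Omega_0)$ or more to $(4/\mu)\ln(1/\eta)+O(1)$. The coefficient is independent of the laser power and of the error target $\epsilon\le1/5$. Two square carrier pulses attain it under the full Hamiltonian. Shaped pulses, additional beams and auxiliary levels cannot lower it.

Two questions remain open. One is whether a sharper treatment of recoil would establish a gain at Lamb-Dicke parameters near 0.06. The other is the optimal coefficient for gates that do not conserve motional parity, such as the spin-motion SWAP.
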